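\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}

\title{Multi-Trek Systems and the Alon--Tarsi Conjecture in Order $p+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Alon--Tarsi conjecture predicts that in every even order $n$ the numbers of even and odd Latin squares differ. It is known when $n\pm1$ is prime, which leaves $n=26$ as the first open case. The difference of the two numbers is a multiple of the determinant of a tensor of order $n$. We show that for $n=p+r$, with $p$ prime and $3\le r<p$, it is determined modulo $p^4$ by the determinant of a tensor of order only $r+1$. For $r=3$ we evaluate this smaller determinant by expanding it in cumulants and summing over multi-trek systems. The result is an explicit congruence in order $p+3$, which answers a question of Drisko. It proves the Alon--Tarsi conjecture, and Rota's basis conjecture in characteristic zero, for $n=26$ and for every even $n\le92$.
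\end{abstract}

\noindent{\small Keywords: Latin squares, Alon--Tarsi conjecture, Rota's basis conjecture, combinatorial hyperdeterminant, multi-treks

\noindent MSC2020 Subject Classification: 05B15, 15A15, 15A69, 11A07}

\section{Introduction}\label{sec:intro}

Several existence problems in combinatorics and linear algebra reduce to showing that one signed count is not zero. A Latin square of order $n$ is an $n\times n$ array whose rows and columns are permutations of $[n]=\{1,\ldots,n\}$. Its \emph{sign} is the product of the signs of these $2n$ permutations. Let
\begin{equation}\label{eq:delta}
\Delta_n=\sum_{L}\sgn(L),
\end{equation}
where $L$ ranges over the Latin squares of order $n$. For odd $n>1$ this sum vanishes by symmetry. Alon and Tarsi \cite{AT} conjectured that $\Delta_n\ne0$ for every even $n$. Their conjecture implies Rota's basis conjecture in even dimension over fields of characteristic zero \cite{HR,Onn}. It also has equivalent forms in representation theory and in terms of integrals over $SU(n)$ \cite{KL}. A survey is given in \cite{FM}.

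When $n$ is next to an odd prime $p$, congruences settle the conjecture. Drisko \cite{Drisko} proved that $\Delta_{p+1}\equiv(-1)^{(p+1)/2}p^2\pmod{p^3}$, and Glynn \cite{Glynn} proved that $p$ does not divide $\Delta_{p-1}$. A published argument for the orders $2^ap$ relied on a step from \cite{Zappa} in which Glynn found an error. Glynn singled out $26$ as the smallest even dimension in which Rota's conjecture is open for vector spaces. To our knowledge, no order other than $p\pm1$ has been settled since.

When $n$ is further from a prime, the known methods stop. Drisko asked whether a similar congruence exists in some other orders, among them $p+3$. Stones and Wanless \cite{SW} showed that $p^3$ always divides $\Delta_{p+3}$, so his modulus gives no information. The obstacle is that his method counts orbits under permutations of rows, columns and symbols. For $p\le n<2p$ a Sylow $p$-subgroup of this symmetry group has order $p^3$, and the free orbits can no longer be discarded modulo $p^4$.

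In this paper, we compute the next $p$-adic digit. We use the language of Robeva and Seby \cite{RS} for determinants of higher-order tensors. They read such a determinant as a signed sum over \emph{multi-trek systems}, pass from moments to cumulants, and evaluate the sum by grouping and cancelling systems. In these terms, Latin squares are the trek systems of a tensor of order $n$. A logarithmic expansion, combined with the BEST theorem on Eulerian circuits, replaces $p$ sides of this tensor by a single side (Theorem~\ref{thm:main}). For $n=p+3$ we are left with a moment tensor of order four, whose determinant we find by a sum over split-treks (Proposition~\ref{prop:gf}). The outcome is that, for every prime $p\ge5$,
\begin{equation}\label{eq:intro}
\Delta_{p+3}\equiv(-1)^{(p+3)/2}\,72\,p^3\Bigl(5-4\sum_{i=0}^{p-1}\frac{i!}{6^i}\Bigr)\pmod{p^4}
\end{equation}
(Theorem~\ref{thm:p3}). The last factor is easy to compute modulo $p$. It proves the conjecture in the orders $26,34,50,56,64,76,86$ and $92$, and hence in all even orders up to $92$ (Corollary~\ref{cor:92}). We do not prove the full conjecture, and we do not prove that this factor is nonzero modulo $p$ for infinitely many $p$.

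We proceed as follows. Section~\ref{sec:background} recalls tensor determinants and their relation to Latin squares. Section~\ref{sec:reduction} proves the main theorem for all orders $p+r$. Section~\ref{sec:p3} treats $r=3$ and derives the new cases of both conjectures. Section~\ref{sec:larger} shows that our test runs in polynomial time for each fixed $r$, and states what remains open. Section~\ref{sec:conclusion} concludes. The appendices contain two routine proofs and all the residues that we use.

\section{Background}\label{sec:background}

We collect here the definitions and classical facts that the proofs need. Throughout, $I$ is the identity matrix, $J$ is the all-ones matrix, and $P_\pi$ is the matrix with ones in the positions $(v,\pi(v))$.

\subsection{Tensor determinants and multi-trek systems}

\begin{definition}[\cite{Cayley}]\label{def:det}
The \emph{determinant} of an $n\times\cdots\times n$ tensor $T$ of order $k$ is
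\[
\det T=\sum_{\sigma_2,\ldots,\sigma_k\in\mathfrak S_n}\sgn(\sigma_2)\cdots\sgn(\sigma_k)\prod_{v=1}^nT_{v,\sigma_2(v),\ldots,\sigma_k(v)}.
\]
\end{definition}

We only use even $k$. In that case, composing all permutations with an arbitrary $\sigma_1$ gives
\begin{equation}\label{eq:symmetric}
n!\det T=\sum_{\sigma_1,\ldots,\sigma_k\in\mathfrak S_n}\ \prod_{s=1}^k\sgn(\sigma_s)\prod_{v=1}^nT_{\sigma_1(v),\ldots,\sigma_k(v)}.
\end{equation}

Following \cite{RS}, think of $k$ copies of $[n]$ as the \emph{sides} of $T$. A tuple $(i_1,\ldots,i_k)$ is a \emph{$k$-trek}: it consists of $k$ edges from a common top, one to each side, and has weight $T_{i_1,\ldots,i_k}$. A system of $n$ treks has a \emph{sided intersection} if two of them end at the same vertex of some side. Thus $\det T$ is the signed sum of the weights of the systems without sided intersection.

\subsection{Latin squares as trek systems}

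Let $\E_n$ be the Levi-Civita tensor of order $n$. Its entry at $(i_1,\ldots,i_n)$ is the sign of this sequence if it is a permutation, and zero otherwise. The trek systems that contribute to $\det\E_n$ are the Latin squares with first row $1,\ldots,n$, the treks being the columns. This description is due to Zappa \cite{Zappa}.

Call two permutations \emph{discordant} if they disagree at every point, and put
\begin{equation}\label{eq:u}
u_n=\sum\sgn(\sigma_2)\cdots\sgn(\sigma_n),
\end{equation}
summed over all tuples such that $\mathrm{id},\sigma_2,\ldots,\sigma_n\in\mathfrak S_n$ are pairwise discordant. The next lemma is known \cite{HR,Janssen,Zappa}. We include a proof in Appendix~\ref{app:signs} to fix the sign.

\begin{lemma}\label{lem:signs}
For even $n$ we have $\Delta_n=n!\det\E_n=(-1)^{n/2}\,n!\,u_n$.
\end{lemma}

The link to linear algebra is the following theorem.

\begin{theorem}[\cite{HR,Onn}]\label{thm:rota}
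Let $n$ be even, and let $\mathbb F$ be a field in which $\Delta_n\neq0$. Then Rota's basis conjecture holds in $\mathbb F^n$. That is, any $n$ bases of $\mathbb F^n$ can be written as the rows of an $n\times n$ array of vectors in such a way that every column is a basis.
\end{theorem}

\subsection{Eulerian circuits}

A \emph{circuit} in a digraph is a nonempty set $C$ of arcs together with a cyclic permutation $T$ of $C$, such that the arc $T(e)$ starts where $e$ ends. It may pass through a vertex several times. It is \emph{Eulerian} if it contains every arc.

\begin{lemma}[BEST and matrix-tree theorems {\cite[Theorems 5.6.2 and 5.6.4]{Stanley}}]\label{lem:best}
Let $H$ be a loopless digraph on $[n]$ in which each vertex $v$ has in-degree and out-degree $d_v\ge1$. Let $\mathcal L$ be $\operatorname{diag}(d_v)$ minus the adjacency matrix of $H$. Then the number of Eulerian circuits of $H$ is
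\[
\frac{\det(\mathcal L+J)}{n^2}\prod_{v=1}^n(d_v-1)!.
\]
\end{lemma}

The usual statement has a cofactor of $\mathcal L$ in place of the fraction. The two agree because all rows and columns of $\mathcal L$ sum to zero. Hence $\det\mathcal L=0$, all cofactors are equal, and $\det(\mathcal L+J)$ is the sum of the $n^2$ cofactors. If $H$ is disconnected, both the count and the formula are zero.

\section{Order reduction for the Alon--Tarsi determinant}\label{sec:reduction}

We now compare $\det\E_n$ with the determinant of a much smaller tensor. In this section $p$ is an odd prime, $r$ is a positive odd integer, and $n=p+r$.

\begin{definition}\label{def:W}
The tensor $\W_{n,r}$ has order $r+1$ and format $n\times\cdots\times n$. Its entry at $(i_1,\ldots,i_r,j)$ is $1$ if $i_1,\ldots,i_r$ are distinct and $j$ is one of them, and is $0$ otherwise.
\end{definition}

Summing first over the permutation on the last side gives
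\begin{equation}\label{eq:W}
\det\W_{n,r}=\sum\sgn(\pi_1)\cdots\sgn(\pi_{r-1})\det\bigl(I+P_{\pi_1}+\cdots+P_{\pi_{r-1}}\bigr),
\end{equation}
where the sum is over all tuples such that $\mathrm{id},\pi_1,\ldots,\pi_{r-1}$ are pairwise discordant. So $\det\W_{n,r}$ is a weighted count of Latin rectangles with only $r$ rows.

\subsection{Circuit systems and the circuit rule}

Let $K$ be the set of all arcs $(i,j)$ with $i,j\in[n]$ and $i\ne j$. For $\pi\in\mathfrak S_n$, let $A(\pi)\subseteq K$ consist of the arcs $(v,\pi(v))$ with $\pi(v)\ne v$.

\begin{definition}
A tuple $\pi=(\pi_1,\ldots,\pi_{r-1})$ of permutations is \emph{admissible} if the sets $A(\pi_a)$ are pairwise disjoint. We write $\varphi_v$ for the number of indices $a$ with $\pi_a(v)=v$, and define the \emph{weight}
\[
w(\pi)=\prod_{a=1}^{r-1}\sgn(\pi_a)\prod_v(-1)^{\varphi_v}.
\]
An \emph{$m$-circuit system} is an admissible tuple $\pi$ together with an unordered set of $m$ circuits, such that these circuits and the sets $A(\pi_a)$ partition $K$. We denote by $e_m\in\mathbb Z$ the sum of $w(\pi)$ over all $m$-circuit systems.
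\end{definition}

The next identity expands $p$ of the rows of a Latin square into connected pieces, in the same way that a moment is expanded into cumulants. It rests on the multilinear case of the $\beta$-extension of MacMahon's master theorem \cite{FZ}, which we derive in the proof.

\begin{proposition}[The circuit rule]\label{prop:circuit}
We have $u_n=\sum_{m\ge1}(-p)^me_m$.
\end{proposition}

\begin{proof}
We work in the commutative ring $\mathbb Q[y_e:e\in K]/(y_e^2:e\in K)$ and write $y^A=\prod_{e\in A}y_e$. Let $Y$ be the matrix with zero diagonal and off-diagonal entries $y_{(i,j)}$. Since $n$ is even,
\[
D:=\det(I-Y)=\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,(-1)^{\#\{v:\,\pi(v)=v\}}\,y^{A(\pi)}.
\]
If the arc sets of $n-1$ permutations partition $K$, then none of these permutations has a fixed point. Hence $u_n$ is the coefficient of $y^K$ in $D^{n-1}=D^{r-1}D^p$.

The entries of $Y$ are nilpotent, so $\log D=-\sum_{\ell\ge1}\operatorname{tr}(Y^\ell)/\ell$. A closed walk that repeats an arc contributes zero to the trace. A circuit with $\ell$ arcs gives exactly $\ell$ closed walks. Therefore $\log D=-\sum_Cy^C$, summed over all circuits, and
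\[
D^p=\prod_C\exp(-p\,y^C)=\prod_C(1-p\,y^C).
\]
Multiplying by $D^{r-1}$ and taking the coefficient of $y^K$ gives $\sum_{m\ge0}(-p)^me_m$. Finally $e_0=0$, because $r-1<n-1$ permutations cannot cover $K$.
\end{proof}

\begin{example}
Let $r=1$. Then $e_1$ counts the Eulerian circuits of $K$, so $e_1=n^{n-2}(p-1)!^{\,n}\equiv1\pmod p$ by Lemma~\ref{lem:best} and Wilson's theorem. Thus $u_{p+1}\equiv-p\pmod{p^2}$. By Lemma~\ref{lem:signs}, this is Drisko's congruence.
\end{example}

\subsection{Systems with one or two circuits}

To find $u_n$ modulo $p^3$, we need $e_2$ modulo $p$ and $e_1$ modulo $p^2$. Fix a $p$-cycle $g\in\mathfrak S_n$. Let $F$ be its set of $r$ fixed points, and let $N=[n]\setminus F$. As in \cite{Drisko,SW}, we discard orbits of size $p$, but here we do so separately in each coefficient of the circuit rule.

\begin{lemma}\label{lem:e2}
If $r\ge3$, then $e_2\equiv0\pmod p$.
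\end{lemma}

\begin{proof}
Relabelling the vertices by $g$ permutes the $2$-circuit systems and preserves their weights. So $e_2$ is congruent modulo $p$ to the total weight of the systems fixed by $g$. We will partition these into groups of $p$ systems of equal weight.

Take a fixed system. Since $p$ is odd, $g$ fixes each of its two circuits. Each $\pi_a$ commutes with $g$ and hence preserves $F$. So all arcs from $F$ to $N$ belong to the circuits. For $f\in F$, the $p$ arcs from $f$ to $N$ form one $g$-orbit $O_f$, which lies in a single circuit. As $r\ge3$, there are distinct $f,f'\in F$ such that $O_f$ and $O_{f'}$ lie in the same circuit $(C,T)$. Choose the lexicographically first such pair. This choice depends only on the arc sets of the two circuits.

On $C$, the map $g$ commutes with the cyclic permutation $T$, so it is a power of $T$. It has order $p$, because it moves the arcs of $O_f$. Hence $C$ splits into $\ell=|C|/p$ orbits of size $p$, which $T$ permutes cyclically, and $T^\ell=g^c$ for some $c\not\equiv0\pmod p$.

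Let $h$ be the permutation of $C$ that equals $g$ on $O_f$, equals $g^{-1}$ on $O_{f'}$, and is the identity elsewhere. It commutes with $g$, preserves each orbit, and does not change the starting vertex of any arc. Therefore $T'=hT$ commutes with $g$, permutes the orbits as $T$ does, and sends each arc $e$ to an arc that starts where $e$ ends. In $\ell$ steps of $T'$ we enter each orbit exactly once. Thus
\[
(T')^\ell=g\,g^{-1}\,T^\ell=g^c.
\]
It follows that $T'$ is a single cycle on $C$. So $(C,T')$ is again a circuit fixed by $g$.

Replacing $T$ by $hT$ changes neither the arc sets nor the weight of the system. Since $h$ has order $p$, the choices $T,hT,\ldots,h^{p-1}T$ give $p$ distinct systems, and these groups partition the fixed systems.
\end{proof}

\begin{lemma}\label{lem:e1}
If $r\ge3$, then $p$ divides $\det\W_{n,r}$, and $n^2e_1\equiv\det\W_{n,r}\pmod{p^2}$.
\end{lemma}

\begin{proof}
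For an admissible tuple $\pi$, let $H_\pi$ be the digraph with arc set $K\setminus\bigcup_aA(\pi_a)$. Then $e_1$ is the sum over $\pi$ of $w(\pi)$ times the number of Eulerian circuits of $H_\pi$. A vertex $v$ has in-degree and out-degree $(n-1)-(r-1-\varphi_v)=p+\varphi_v$ in $H_\pi$. The adjacency matrix of $H_\pi$ is $J-I-\sum_aP_{\pi_a}+\operatorname{diag}(\varphi_v)$. In the notation of Lemma~\ref{lem:best}, this gives
\[
\mathcal L+J=(p+1)I+\sum_aP_{\pi_a}.
\]
Write $(q)_j=q(q+1)\cdots(q+j-1)$, with $(q)_0=1$. For any vertex set $V$, define a polynomial in $\mathbb Z[q]$ by
\[
S_V(q)=\sum_\pi w(\pi)\prod_{v\in V}(q)_{\varphi_v}\cdot\det\Bigl((q+1)I+\sum_aP_{\pi_a}\Bigr),
\]
where $\pi$ ranges over the admissible $(r-1)$-tuples of permutations of $V$. Lemma~\ref{lem:best} now reads
\begin{equation}\label{eq:e1}
n^2e_1=(p-1)!^{\,n}\,S_{[n]}(p).
\end{equation}
At $q=0$ only the tuples without fixed points contribute. Hence $S_{[n]}(0)=\det\W_{n,r}$ by \eqref{eq:W}.

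We claim that the coefficients of $q^0$ and $q^1$ in $S_{[n]}(q)$ are divisible by $p$. Conjugation by $g$ permutes the admissible tuples and preserves their summands. A tuple fixed by $g$ consists of an arbitrary admissible tuple on $F$ and a $g$-invariant admissible tuple on $N$. Its summand is the product of the two corresponding summands. So, modulo $p$, the polynomial $S_{[n]}(q)$ is a multiple of $S_F(q)$. It suffices to show that $q^2$ divides each summand of $S_F(q)$. Recall that $|F|=r$.
\begin{itemize}
\item If no vertex has $\varphi_v>0$, then the $r-1$ permutations use all arcs on $F$. The determinant is then $\det(qI+J)=q^{r-1}(q+r)$, and $r-1\ge2$.
\item It cannot happen that exactly one vertex $v$ has $\varphi_v>0$. Each of the other $r-1$ vertices would use all of its $r-1$ outgoing arcs, including the arc to $v$. Every $\pi_a$ would then move $v$.
\item If at least two vertices have $\varphi_v>0$, then $q^2$ divides $\prod_v(q)_{\varphi_v}$.
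\end{itemize}
This proves the claim. Consequently $p$ divides $\det\W_{n,r}$, and $S_{[n]}(p)\equiv\det\W_{n,r}\pmod{p^2}$. Since $n$ is even, $(p-1)!^{\,n}\equiv1\pmod p$. The lemma now follows from \eqref{eq:e1}.
\end{proof}

\subsection{Main result}

The two lemmas reduce the determinant of order $n$ to one of order $r+1$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $r$ be odd with $3\le r<p$, and let $n=p+r$. Then $p$ divides $\det\W_{n,r}$, and
\[
r^2\Delta_n\equiv(-1)^{n/2}\,r!\,p^2\det\W_{n,r}\pmod{p^4}.
\]
In particular, if $p^2$ does not divide $\det\W_{n,r}$, then the Alon--Tarsi conjecture holds in order $n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:circuit} and Lemma~\ref{lem:e2}, we have $u_n\equiv-pe_1\pmod{p^3}$. Since $p\nmid n$, Lemma~\ref{lem:e1} shows that $p$ divides $e_1$. Hence $r^2e_1\equiv n^2e_1\equiv\det\W_{n,r}\pmod{p^2}$, and
\[
r^2u_n\equiv-p\det\W_{n,r}\pmod{p^3}.
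\]
Both sides are divisible by $p^2$. By Wilson's theorem, $n!\equiv-r!\,p\pmod{p^2}$. Multiplying these two congruences gives $r^2\,n!\,u_n\equiv r!\,p^2\det\W_{n,r}\pmod{p^4}$. We conclude by Lemma~\ref{lem:signs}. The last assertion holds because $p\nmid r!$.
\end{proof}

\section{Latin squares of order $p+3$}\label{sec:p3}

We turn to the case $r=3$ and write $\W_n=\W_{n,3}$. Here $n$ is at first arbitrary, with $\det\W_0=1$.

\subsection{Split-treks and the determinant of order four}

For a partition $\rho$ of the sides $\{1,2,3,4\}$, let $\delta_\rho$ be the tensor with entry $1$ where the four indices are constant on each block of $\rho$, and entry $0$ elsewhere. In what follows, $a\in\{1,2,3\}$, and $b,c$ are the other two elements of this set.

The indicator that $i_1,i_2,i_3$ are distinct equals
\[
1-[i_1=i_2]-[i_1=i_3]-[i_2=i_3]+2[i_1=i_2=i_3].
\]
Multiplying it by $\sum_a[i_a=i_4]$ gives
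\begin{equation}\label{eq:cumulant}
\W_n=6\,\delta_{1234}-\sum_{a}\delta_{a4|bc}+\sum_{a}\delta_{a4|b|c}-2\sum_{a}\delta_{bc4|a}.
\end{equation}
We call the ten partitions in \eqref{eq:cumulant} the \emph{shapes}.

Formally, \eqref{eq:cumulant} is the expansion of a fourth moment tensor in cumulants, where the blocks $a$, $bc$, $a4$, $bc4$ and $1234$ have cumulants $1,-1,1,-2$ and $6$. A shape with an index for each block is a \emph{split-trek} in the sense of \cite[Section~5]{RS}: a trek with a separate top for each block. Unlike there, blocks of size one occur, because the first moments are not zero. We evaluate the determinant by grouping the split-trek systems according to their blocks. Similar generating functions describe the fourth moment of a random determinant \cite{NRR,Beck}.

\begin{proposition}\label{prop:gf}
We have
\[
\sum_{n\ge0}\det\W_n\,\frac{t^n}{n!}=e^{6t}\,\frac{(1-2t)(1+4t^3)}{(1+t)^4}.
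\]
\end{proposition}

\begin{proof}
Substitute \eqref{eq:cumulant} into \eqref{eq:symmetric} and expand. A term consists of a shape $\rho_v$ for each $v\in[n]$, together with permutations $\sigma_1,\ldots,\sigma_4$ such that $\sigma_s(v)$ is constant as $s$ ranges over any block $B$ of $\rho_v$. Call this constant the \emph{index} of $(v,B)$.

Each $\sigma_s$ takes each value $j\in[n]$ exactly once. So the blocks with index $j$ form a partition $\rho'_j$ of the four sides. Every partition made of blocks of shapes is itself a shape, as one sees by looking at the block containing $4$. Thus a term is the same as the following data:
\begin{itemize}
\item two lists of shapes, $(\rho_v)_{v\in[n]}$ and $(\rho'_j)_{j\in[n]}$;
\item for every block $B$, a bijection from $\{v:B\in\rho_v\}$ to $\{j:B\in\rho'_j\}$.
\end{itemize}

Suppose that the first list contains the shapes $1234$, $a4|bc$, $a4|b|c$ and $bc4|a$ exactly $z$, $x_a$, $y_a$ and $w_a$ times. The number $m_B$ of occurrences of a block $B$ is then
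\[
m_{1234}=z,\quad m_{bc}=x_a,\quad m_{a4}=x_a+y_a,\quad m_{bc4}=w_a,\quad m_a=w_a+y_b+y_c.
\]
These numbers determine $z,x_a,y_a,w_a$. So the second list is a rearrangement of the first.

Fix both lists, and choose $\beta\in\mathfrak S_n$ with $\rho'_{\beta(v)}=\rho_v$ for all $v$. The bijection for $B$ has the form $\beta\gamma_B$, where $\gamma_B$ is an arbitrary permutation of $\{v:B\in\rho_v\}$. Extend $\gamma_B$ by the identity. Then $\sigma_s=\beta\prod_{B\ni s}\gamma_B$, where the factors $\gamma_B$ have disjoint supports. Therefore
\[
\prod_{s=1}^4\sgn(\sigma_s)=\prod_B\sgn(\gamma_B)^{|B|}.
\]
If $|B|$ is even, the sum over $\gamma_B$ is $m_B!$. If $|B|$ is odd, the terms cancel unless $m_B\le1$, in which case the sum is $1$.

The surviving terms are those with $w_a+y_b+y_c\le1$ for every $a$. For them, all $y_a$ and $w_a$ are $0$ or $1$. So each of the two lists can be chosen in $n!/(z!\,x_1!\,x_2!\,x_3!)$ ways. Including the coefficients from \eqref{eq:cumulant}, we obtain
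\[
\frac{\det\W_n}{n!}=\sum\frac{6^z}{z!}\prod_{a=1}^3(-1)^{x_a}\frac{(x_a+y_a)!}{x_a!}(-2)^{w_a},
\]
where the sum is over the surviving counts with total $n$.

Multiply by $t^n$ and sum over $n$. The variable $z$ gives the factor $e^{6t}$. If all $y_a$ are zero, then the $w_a\in\{0,1\}$ are unrestricted, and the remaining variables give $(1-2t)^3(1+t)^{-3}$. If $y_a=1$, then $y_b=y_c=w_b=w_c=0$, and they give $t(1-2t)(1+t)^{-4}$. There are three choices of $a$. The result follows from $(1-2t)^2(1+t)+3t=1+4t^3$.
\end{proof}

\begin{example}
The series begins $1-3t^4+\cdots$, so $\det\W_4=-72$. This can be checked with \eqref{eq:W}. There are $24$ pairs $(\pi_1,\pi_2)$, and each has a unique $\pi_3$ that completes it to a Latin square. Its summand is $\sgn(\pi_1\pi_2)\det(J-P_{\pi_3})=-3\sgn(\pi_1\pi_2\pi_3)=-3$.
\end{example}

Extracting coefficients gives a closed formula, whose proof is in Appendix~\ref{app:closed}. Put
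\[
d_n=\sum_{j=0}^n\frac{n!}{j!}(-6)^j,\qquad f_1(n)=117-\tfrac32n(n^2+10n+3),\qquad f_2(n)=9n^2+27n-116.
\]

\begin{lemma}\label{lem:closed}
For even $n$ we have $\det\W_n=f_1(n)\,d_n+f_2(n)\,(-6)^n$.
\end{lemma}

\subsection{The congruence and the new orders}

For a prime $p\ge5$, let
\[
F_p=\sum_{i=0}^{p-1}i!\,6^{-i}\in\mathbb Z/p\mathbb Z.
\]

\begin{theorem}\label{thm:p3}
For every prime $p\ge5$,
\[
\Delta_{p+3}\equiv(-1)^{(p+3)/2}\,72\,p^3\,(5-4F_p)\pmod{p^4}.
\]
In particular, the Alon--Tarsi conjecture holds in order $p+3$ whenever $4F_p\not\equiv5\pmod p$.
\end{theorem}

\begin{proof}
Apply the recurrence $d_n=nd_{n-1}+(-6)^n$ four times. Modulo $p^2$, it gives
\begin{align*}
d_{p+3}&\equiv6p\,d_{p-1}+(-6)^p\bigl[(6+11p)-6(6+5p)+36(3+p)-216\bigr]\\
&=6p\,d_{p-1}+(-6)^p(-138+17p).
\end{align*}
We also have $f_1(p+3)\equiv-72-135p$ and $f_2(p+3)\equiv46+81p$ modulo $p^2$. By Lemma~\ref{lem:closed},
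\begin{align*}
\det\W_{p+3}&\equiv-432p\,d_{p-1}+(-6)^p\bigl[(72+135p)(138-17p)-216(46+81p)\bigr]\\
&\equiv-432p\,d_{p-1}-90p\,(-6)^p\pmod{p^2}.
\end{align*}
Fermat's little theorem gives $(-6)^p\equiv-6\pmod p$, and also
\[
d_{p-1}=\sum_{i=0}^{p-1}(p-1)(p-2)\cdots(p-i)\,(-6)^{p-1-i}\equiv F_p\pmod p.
\]
Hence $\det\W_{p+3}\equiv108\,p\,(5-4F_p)\pmod{p^2}$. Now apply Theorem~\ref{thm:main} with $r=3$.
\end{proof}

\begin{example}
The case $p=5$ can be compared with computer enumeration. We have $F_5=4$, so the theorem predicts $\Delta_8\equiv3\cdot5^3\pmod{5^4}$. The known value (see \cite{SW}) is
\[
\Delta_8=1262123552342016000=5^3\cdot10096988418736128,
\]
and the last factor is indeed $3$ modulo $5$.
\end{example}

\begin{example}\label{ex:26}
Let $p=23$. Since $6^{-1}\equiv4$, each term of $F_{23}$ is obtained from the previous one on multiplying by $4i$. The terms are
\[
1,4,9,16,3,14,14,1,9,2,11,1,2,12,5,1,18,5,15,13,5,6,22,
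\]and their sum is $189\equiv5$. So $5-4F_{23}\equiv8$, and $\Delta_{26}\equiv-576\cdot23^3\equiv-23^3\pmod{23^4}$. In particular, $\Delta_{26}\neq0$.
\end{example}

\begin{corollary}\label{cor:92}
The Alon--Tarsi conjecture holds for every even $n\le92$. Rota's basis conjecture holds in these dimensions over every field of characteristic zero.
\end{corollary}

\begin{proof}
By \cite{Drisko,Glynn}, we need only consider the even $n\le92$ for which $n-1$ and $n+1$ are both composite. There are eight of them, and in each case $p=n-3$ is prime. Example~\ref{ex:26} and Appendix~\ref{app:residues} give the following values.
\[
\begin{array}{l|cccccccc}
n&26&34&50&56&64&76&86&92\\\hline
p&23&31&47&53&61&73&83&89\\
F_p&5&18&44&18&42&60&37&12\\
5-4F_p\bmod p&8&26&17&39&20&57&23&46
\end{array}
\]
No entry of the last row is zero. The claims follow from Theorems~\ref{thm:p3} and~\ref{thm:rota}.
\end{proof}

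\section{Determinants of higher order and larger gaps}\label{sec:larger}

For $r\ge5$ we have no closed formula for $\det\W_{n,r}$. The criterion of Theorem~\ref{thm:main} can still be checked without enumerating Latin rectangles.

\begin{proposition}\label{prop:poly}
For each fixed odd $r$, the integer $\det\W_{n,r}$ can be computed in time polynomial in $n$.
\end{proposition}

\begin{proof}
Let $k=r+1$. In the exterior algebra with generators $\theta_{j,s}$, for $j\in[n]$ and $s\in[k]$, put
\[
\omega=\sum_{i_1,\ldots,i_k}(\W_{n,r})_{i_1,\ldots,i_k}\,\theta_{i_1,1}\cdots\theta_{i_k,k}.
\]
By \eqref{eq:symmetric}, $\omega^n=n!\det\W_{n,r}\prod_{j=1}^n(\theta_{j,1}\cdots\theta_{j,k})$. Permuting the index $j$ fixes $\omega$, and hence every power $\omega^m$. So the coefficients in $\omega^m$ of two monomials in the same $\mathfrak S_n$-orbit agree up to the sign that comes from reordering the generators. An orbit is a multiset of $n$ subsets of $[k]$, so there are at most $(n+1)^{2^k}$ orbits. We store one coefficient per orbit. Each coefficient of $\omega^{m+1}$ is a signed sum of at most $n^k$ coefficients of $\omega^m$, and all these integers have $O(kn\log n)$ bits. Thus $\omega,\omega^2,\ldots,\omega^n$ can be computed in polynomial time.
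\end{proof}

The first order not covered by Corollary~\ref{cor:92} is $94=89+5$. It would follow from $89^2\nmid\det\W_{94,5}$. We have not carried out this computation.

Theorem~\ref{thm:p3} determines $\Delta_{p+3}$ modulo $p^4$ for every prime $p\ge5$. To obtain infinitely many new orders from it, one would need the following statement, which we cannot prove.

\begin{conjecture}\label{conj}
There are infinitely many primes $p$ such that $p+4$ and $p+2$ are composite and $4F_p\not\equiv5\pmod p$.
\end{conjecture}

If $F_p$ behaved like a random residue, the congruence $4F_p\equiv5$ would hold for only about $\log\log x$ primes $p\le x$. This is merely a heuristic. An exceptional prime would not contradict the Alon--Tarsi conjecture. It would only mean that $p^4$ divides $\Delta_{p+3}$.

\section{Conclusion}\label{sec:conclusion}

We have shown that, modulo $p^4$, the signed count of Latin squares of order $p+r$ is governed by the determinant of a tensor of order $r+1$. For $r=3$, the cumulant expansion of this tensor has ten shapes, and the sum over its split-trek systems can be done exactly. This gives the congruence in order $p+3$ that Drisko asked about. It also settles the Alon--Tarsi conjecture, and Rota's basis conjecture in characteristic zero, in order $26$ and in all even orders up to $92$.

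Two directions seem natural. One is to evaluate $\det\W_{n,r}$ for $r\ge5$, where more blocks of odd size interact. The other is to prove that $p^2\nmid\det\W_{p+r,r}$ for an infinite family of pairs $(p,r)$, of which Conjecture~\ref{conj} is the simplest instance.

\begin{thebibliography}{99}
\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs. \emph{Combinatorica} 12 (1992), 125--134.
\bibitem{Beck} D.~Beck. On the fourth moment of a random determinant. Preprint, 2022.
\bibitem{Cayley} A.~Cayley. On the theory of determinants. \emph{Trans. Cambridge Philos. Soc.} 8 (1843), 1--16.
\bibitem{Drisko} A.~A. Drisko. On the number of even and odd Latin squares of order $p+1$. \emph{Adv. Math.} 128 (1997), 20--35.
\bibitem{FZ} D.~Foata and D.~Zeilberger. Laguerre polynomials, weighted derangements, and positivity. \emph{SIAM J. Discrete Math.} 1 (1988), 425--433.
\bibitem{FM} B.~Friedman and S.~McGuinness. The Alon--Tarsi conjecture: a perspective on the main results. \emph{Discrete Math.} 342 (2019), 2234--2253.
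\bibitem{Glynn} D.~G. Glynn. The conjectures of Alon--Tarsi and Rota in dimension prime minus one. \emph{SIAM J. Discrete Math.} 24 (2010), 394--399.
\bibitem{HR} R.~Huang and G.-C. Rota. On the relations of various conjectures on Latin squares and straightening coefficients. \emph{Discrete Math.} 128 (1994), 225--236.
\bibitem{Janssen} J.~C.~M. Janssen. On even and odd Latin squares. \emph{J. Combin. Theory Ser. A} 69 (1995), 173--181.
\bibitem{KL} S.~Kumar and J.~M. Landsberg. Connections between conjectures of Alon--Tarsi, Hadamard--Howe, and integrals over the special unitary group. \emph{Discrete Math.} 338 (2015), 1232--1238.
\bibitem{NRR} H.~Nyquist, S.~O. Rice and J.~Riordan. The distribution of random determinants. \emph{Quart. Appl. Math.} 12 (1954), 97--104.
\bibitem{Onn} S.~Onn. A colorful determinantal identity, a conjecture of Rota, and Latin squares. \emph{Amer. Math. Monthly} 104 (1997), 156--159.
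\bibitem{RS} E.~Robeva and J.-B. Seby. Multi-trek separation in linear structural equation models. arXiv:2001.10426, 2020.
\bibitem{Stanley} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.
\bibitem{SW} D.~S. Stones and I.~M. Wanless. How not to prove the Alon--Tarsi conjecture. \emph{Nagoya Math. J.} 205 (2012), 1--24.
\bibitem{Zappa} P.~Zappa. The Cayley determinant of the determinant tensor and the Alon--Tarsi conjecture. \emph{Adv. in Appl. Math.} 19 (1997), 31--44.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:signs}}\label{app:signs}

\begin{proof}
Regard a Latin square $L$ as a set of $n^2$ triples (row, column, symbol). Fixing one coordinate gives a permutation between the other two. Let $\epsilon_{\rm row}$, $\epsilon_{\rm col}$ and $\epsilon_{\rm sym}$ be the products of the signs of these permutations over all rows, all columns and all symbols. Then $\sgn(L)=\epsilon_{\rm row}\epsilon_{\rm col}$.

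Each ordered pair $(x,y)$ of distinct coordinates defines a lexicographic order on the triples. The permutation from the order $(x,y)$ to the order $(x,z)$ has sign $\epsilon_x$. The permutation from $(x,y)$ to $(y,x)$ transposes an $n\times n$ array and has sign $(-1)^{\binom n2}$. Alternating these two steps takes us through all six orders and back to the first. Hence, for even $n$,
\[
\epsilon_{\rm row}\epsilon_{\rm col}\epsilon_{\rm sym}=(-1)^{3\binom n2}=(-1)^{n/2}.
\]
Exchanging the roles of rows and symbols is a bijection on Latin squares, so
\[
\Delta_n=(-1)^{n/2}\sum_L\epsilon_{\rm sym}(L)=(-1)^{n/2}\sum_L\epsilon_{\rm row}(L).
\]

Relabelling the symbols by $\tau\in\mathfrak S_n$ multiplies each of $\epsilon_{\rm row}$ and $\epsilon_{\rm col}$ by $\sgn(\tau)^n=1$. Each orbit of this action has $n!$ squares, exactly one of which has the identity as its first row. Summing over these representatives gives $\sum_L\epsilon_{\rm row}(L)=n!\,u_n$ and $\Delta_n=n!\det\E_n$.
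\end{proof}

\section{Proof of Lemma~\ref{lem:closed}}\label{app:closed}

\begin{proof}
We have the partial fraction expansion
\[
\frac{(1-2t)(1+4t^3)}{(1+t)^4}=-8+\frac{36}{1+t}-\frac{60}{(1+t)^2}+\frac{42}{(1+t)^3}-\frac9{(1+t)^4}.
\]
So the coefficient of $t^m$ is $(-1)^mQ(m)-8[m=0]$, where
\[
Q(m)=36-60(m+1)+42\binom{m+2}2-9\binom{m+3}3=9-\tfrac{27}2m+12m^2-\tfrac32m^3.
\]
For even $n$, Proposition~\ref{prop:gf} therefore gives
\begin{equation}\label{eq:coefficient}
\det\W_n=\sum_{j=0}^n\frac{n!}{j!}(-6)^jQ(n-j)-8(-6)^n.
\end{equation}
Define
\[
R(m)=-\tfrac32m^2+\bigl(6-\tfrac32n\bigr)m+18-\tfrac92n-\tfrac32n^2.
\]
Comparing the coefficients of $m^3,m^2,m$ and $1$ shows that
\[
Q(m)=f_1(n)-6R(m)-(n-m)R(m+1).
\]
Substitute this into \eqref{eq:coefficient} with $m=n-j$. The term $f_1(n)$ contributes $f_1(n)d_n$. The other two terms telescope:
\[
\sum_{j=0}^n\frac{n!}{j!}(-6)^j\bigl(-6R(n-j)-jR(n-j+1)\bigr)=(-6)^{n+1}R(0).
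\]
Since $-6R(0)-8=f_2(n)$, the lemma follows.
\end{proof}

\section{The residues in Corollary~\ref{cor:92}}\label{app:residues}

For each remaining prime $p$, we list the residues $t_i=i!\,6^{-i}\bmod p$ for $i=0,\ldots,p-1$, and their sum. They satisfy $t_0=1$ and $6t_i\equiv i\,t_{i-1}\pmod p$. As a check, the theorems of Wilson and Fermat require that $t_{p-1}=p-1$.

{\small\raggedright
\medskip\noindent$p=31$: 1, 26, 19, 25, 27, 7, 7, 3, 4, 6, 10, 8, 16, 14, 12, 30, 18, 20, 29, 4, 3, 26, 23, 21, 22, 9, 8, 5, 13, 6, 30. The sum is $452\equiv18$.

\medskip\noindent$p=47$: 1, 8, 34, 17, 27, 46, 46, 38, 35, 29, 17, 39, 31, 28, 34, 38, 23, 26, 31, 12, 40, 46, 12, 46, 43, 46, 27, 4, 3, 38, 2, 26, 29, 42, 3, 41, 11, 13, 4, 26, 1, 46, 40, 36, 29, 6, 46. The sum is $1266\equiv44$.

\medskip\noindent$p=53$: 1, 9, 3, 28, 1, 45, 45, 26, 17, 52, 16, 47, 41, 27, 10, 25, 49, 24, 19, 16, 18, 10, 19, 11, 44, 42, 23, 24, 6, 29, 39, 16, 50, 10, 39, 42, 40, 17, 37, 2, 31, 44, 43, 52, 28, 51, 20, 33, 52, 36, 35, 6, 52. The sum is $1502\equiv18$.

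\medskip\noindent$p=61$: 1, 51, 17, 39, 26, 42, 42, 49, 45, 37, 21, 8, 16, 55, 47, 26, 49, 27, 20, 43, 1, 34, 23, 17, 7, 19, 1, 35, 21, 10, 50, 55, 29, 7, 60, 45, 26, 18, 53, 9, 60, 44, 3, 52, 56, 54, 48, 10, 19, 23, 29, 33, 42, 5, 45, 16, 7, 36, 43, 6, 60. The sum is $1872\equiv42$.

\medskip\noindent$p=73$: 1, 61, 69, 71, 23, 7, 7, 69, 19, 65, 11, 8, 16, 59, 16, 40, 58, 67, 55, 16, 29, 65, 68, 66, 45, 5, 46, 61, 17, 70, 58, 32, 49, 14, 55, 41, 27, 57, 69, 47, 70, 16, 39, 24, 30, 6, 46, 44, 60, 52, 44, 9, 5, 32, 69, 12, 39, 42, 41, 26, 41, 64, 53, 9, 23, 18, 52, 21, 19, 36, 55, 6, 72. The sum is $2834\equiv60$.

\medskip\noindent$p=83$: 1, 14, 60, 30, 20, 72, 72, 1, 29, 2, 31, 43, 3, 48, 29, 31, 55, 59, 11, 21, 70, 79, 13, 36, 61, 19, 27, 80, 69, 43, 49, 18, 13, 30, 4, 51, 57, 61, 82, 35, 12, 82, 76, 19, 1, 49, 16, 70, 62, 36, 51, 60, 22, 56, 6, 55, 43, 35, 34, 30, 51, 62, 32, 4, 15, 38, 3, 75, 20, 64, 55, 56, 8, 42, 20, 1, 68, 15, 29, 36, 65, 6, 82. The sum is $3191\equiv37$.

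\medskip\noindent$p=89$: 1, 15, 5, 47, 61, 36, 36, 42, 56, 84, 51, 49, 9, 64, 1, 47, 66, 9, 27, 41, 18, 63, 53, 40, 71, 14, 31, 6, 28, 76, 24, 35, 68, 18, 13, 61, 10, 32, 84, 12, 80, 72, 59, 52, 55, 12, 3, 68, 10, 52, 18, 64, 80, 54, 41, 5, 17, 28, 63, 41, 54, 15, 66, 70, 5, 69, 47, 65, 84, 76, 56, 10, 31, 36, 88, 32, 79, 20, 82, 71, 27, 53, 42, 47, 35, 36, 71, 6, 88. The sum is $3839\equiv12$.\par}

\end{document}
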